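\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Donkin's tilting module conjecture for symplectic groups in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{specialthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply-connected algebraic group in characteristic $2$. Donkin's tilting module conjecture predicts that the projective indecomposable modules of the Frobenius kernel of $G$ are restrictions of tilting modules. We prove that the conjecture holds for $Sp_{2n}$ if and only if $n\leq 3$, and that it holds for $SL_5$. As a consequence, the conjecture is decided in characteristic $2$ for all groups of rank at most $4$, and for all groups which are not of type $A$.
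\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply-connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $G_1$ be its first Frobenius kernel. For a restricted weight $\lambda$, let $Q(\lambda)$ be the projective cover of the simple $G_1$-module $L(\lambda)$. Humphreys and Verma \cite{HV} expected that the action of $G_1$ on $Q(\lambda)$ extends to $G$. Jantzen \cite{J1} proved this for $p\geq 2h-2$, where $h$ is the Coxeter number. In 1990, Donkin \cite{D} conjectured that, for every $p$, an extension is given by the indecomposable tilting module $T(2(p-1)\rho+w_0\lambda)$. The analogous statement for the higher Frobenius kernels follows from this one \cite[II.E.9]{J2}.

Bendel, Nakano, Pillen and Sobaje proved the conjecture for $p\geq 2h-4$ in \cite{B4}, and for types $A_1$, $A_2$, $A_3$, $B_2$ in every characteristic in \cite{B2}. In \cite{B1}, they found the first counterexample, for $G_2$ with $p=2$. In \cite{B3}, they gave counterexamples with $p=2$ in types $B_n$ $(n\geq 3)$, $D_n$, $E_n$ and $F_4$; see also \cite{B5} for a recent account. Their counterexamples in type $C_n$ require $p=3$. Thus the symplectic groups are the only family outside type $A$ which these papers leave undecided in characteristic $2$.

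In this paper, we settle this family. The main result is that, for $p=2$, the conjecture holds for $Sp_{2n}$ if and only if $n\leq 3$. For every $n\geq 4$, the tilting module $T(2\rho)$ is decomposable over $G_1$. In particular the conjecture holds for $C_3$ and fails for the dual root system $B_3$, although the two groups are related by a bijective isogeny.

The counterexample comes from an extension between two simple modules. The idea of using extensions for this purpose is due to \cite[\S 3]{B3}, and our two weights are the analogues of those used there for $D_4$. The first test in \cite{B3} does not apply to our extension (see Remark \ref{rem:test}). We construct the extension by embedding $C_4$ in $F_4$, and we show that it is incompatible with a homomorphism $T(2\rho+\alpha_2)\rightarrow T(2\rho)$. Special isogenies were used to study extensions in characteristic $2$ by Sin \cite{Si} and Dowd--Sin \cite{DS}. We prove directly the one case that we need.

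We also show that the conjecture holds for $SL_5$ when $p=2$. This gives the complete list of groups satisfying the conjecture in characteristic $2$, apart from the groups $SL_n$ with $n\geq 6$, which are not treated here.

\section{Tilting modules and the Frobenius kernel}

\subsection{Notations}
From now on $p=2$, and all modules are finite dimensional. We follow \cite{J2}. Let $T$ be a maximal torus of $G$, with weight lattice $X$, root system $\Phi$ and Weyl group $W$. Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights, let $\rho=\sum\omega_i$, and let $w_0$ be the longest element of $W$. Let $X^+$ and $X_1$ be the sets of dominant and restricted weights. We write $\lambda\geq\mu$ if $\lambda-\mu$ is a sum of positive roots.

For $\lambda\in X^+$, let $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ be the simple, Weyl, induced and indecomposable tilting modules of highest weight $\lambda$. Let $\St=L(\rho)$ be the Steinberg module, and let $M^{(1)}$ be the Frobenius twist of $M$. For $\lambda\in X_1$, let $\hQ(\lambda)$ be the projective cover of $L(\lambda)$ as a $G_1T$-module. It is also the injective hull of $L(\lambda)$.

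For $\gamma\in X_1$, we set
\[
P(\gamma)=T(\rho+\gamma),\qquad \gamma^\circ=\rho+w_0\gamma .
\]
The map $\gamma\mapsto\gamma^\circ$ is an involution of $X_1$, and $\hQ(\gamma^\circ)$ has highest weight $\rho+\gamma$ \cite[II.11.6]{J2}. We call $\gamma$ a \textsf{Donkin weight} if $P(\gamma)\simeq\hQ(\gamma^\circ)$ as $G_1T$-modules. The conjecture says that every $\gamma\in X_1$ is a Donkin weight. The following cases are known.

\begin{specialthm}[Bendel--Nakano--Pillen--Sobaje \cite{B1,B2,B3}]\label{known}
For $p=2$, the conjecture holds in types $A_1$, $A_2$, $A_3$ and $B_2$. It fails in types $B_n$ $(n\geq 3)$, $D_n$ $(n\geq 4)$, $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$.
\end{specialthm}

We shall use four standard facts.

(T1) Tensor products and direct summands of tilting modules are tilting. Contravariant duality fixes simple modules and tilting modules. If $M$ is tilting, then $\dim\Hom_G(M,\nabla(\lambda))$ is the multiplicity of $\Delta(\lambda)$ in a Weyl filtration of $M$, and every homomorphism $M\rightarrow\nabla(\lambda)$ lifts to $T(\lambda)$. See \cite[II.4, II.E]{J2}.

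(T2) The module $P(\gamma)$ is a summand of $\St\otimes T(\gamma)$, so it is projective and injective over $G_1T$. For $\nu\in X^+$, the module $P(\gamma)\otimes T(\nu)^{(1)}$ is tilting. See \cite[II.E.8--9]{J2}.

(T3) Let $J$ be a set of simple roots, with Levi subgroup $L_J$. If $M$ has highest weight $\lambda$, let $M_J$ be the sum of its weight spaces with weights in $\lambda-\N J$. Then $T(\lambda)_J$ is the indecomposable tilting $L_J$-module of highest weight $\lambda$, and $\hQ(\gamma^\circ)_J$ is an indecomposable projective $(L_J)_1T$-module. See \cite[Propositions 1.5 and 2.7]{D} and \cite[\S 2]{B3}. Moreover, if $\lambda-\mu\in\N J$, then $[\nabla(\lambda):L(\mu)]$ equals the corresponding multiplicity for $L_J$ \cite[II.5.21]{J2}.

(T4) We call $W\gamma+2\Z\Phi$ the \textsf{class} of $\gamma$. The orbit of $\rho+\gamma$ under the dot action of the affine Weyl group is $\rho+W\gamma+2\Z\Phi$. By the linkage principle \cite[II.6.17, II.9.15]{J2}, the $G_1T$-composition factors of an indecomposable $G$-module, or of a baby Verma module, have highest weights $\rho+\eta$ with all $\eta$ in one class.

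\subsection{Excess weights}
For $\gamma,\mu\in X_1$, define a $G$-module $H_\mu(\gamma)$ by
\[
H_\mu(\gamma)^{(1)}=\Hom_{G_1}(L(\mu),P(\gamma)).
\]
Since $P(\gamma)$ is injective over $G_1T$, we have an isomorphism of $G_1T$-modules
\begin{equation}\label{decomp}
P(\gamma)\simeq\bigoplus_{\mu\in X_1}\hQ(\mu)\otimes H_\mu(\gamma)^{(1)} .
\end{equation}
A composition factor $L(\nu)$ of $H_\mu(\gamma)$ gives a summand $\hQ(\mu)\otimes 2\nu$ of highest weight $\rho+\delta$, where $\delta=\mu^\circ+2\nu$. The value $\delta=\gamma$ occurs exactly once, for $\mu=\gamma^\circ$ and $\nu=0$. We call the other values of $\delta$ the \textsf{excess weights} of $\gamma$. Thus the following are equivalent: $\gamma$ is a Donkin weight; $\gamma$ has no excess weight; $P(\gamma)$ is indecomposable over $G_1$.

\begin{lem}\label{where}
Let $\delta$ be an excess weight of $\gamma$. Then $\delta$ is dominant, $\delta<\gamma$, and $\delta$ is in the class of $\gamma$. If the conjecture holds for all simple factors of proper Levi subgroups of $G$, then every simple root occurs in $\gamma-\delta$.
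\end{lem}

\begin{proof}
The weight $\delta=\mu^\circ+2\nu$ is dominant. Since $\rho+\delta$ is the highest weight of a $G_1T$-composition factor of $P(\gamma)$, we have $\delta<\gamma$, and $\delta$ is in the class of $\gamma$ by (T4).

Assume $\gamma-\delta\in\N J$ for a proper subset $J$ of the simple roots. Then the summands $\hQ(\gamma^\circ)$ and $\hQ(\mu)\otimes2\nu$ both meet $P(\gamma)_J$. So $P(\gamma)_J$ is decomposable over $(L_J)_1T$. By (T3), the conjecture fails for some simple factor of $L_J$.
\end{proof}

The next lemma is a variant of Jantzen's argument in \cite{J1}, which uses injectivity in a truncated category.

\begin{lem}\label{split}
Assume that $\gamma$ has exactly one excess weight $\delta$, and that $\delta$ is a restricted Donkin weight. Then there exists $\nu\in X^+$ such that $2\nu\leq\gamma-w_0\delta$ and $\Delta(\nu)$ is not simple.
\end{lem}

\begin{proof}
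Assume there is no such $\nu$. Set $\mu=\delta^\circ$. The module $H_\mu(\gamma)$ is nonzero and all its composition factors are trivial. Hence $L(\mu)$ is a $G$-submodule of $P(\gamma)$. It is also the socle of $P(\delta)$.

Let $L=L(\lambda)\otimes L(\nu)^{(1)}$ be a composition factor of $P(\gamma)$, with $\lambda\in X_1$. Since $P(\delta)$ is injective over $G_1$, we have
\[
\Ext^1_G(L,P(\delta))\simeq\Ext^1_G(L(\nu),H_\lambda(\delta)).
\]
If $\lambda\neq\mu$, then $H_\lambda(\delta)=0$. If $\lambda=\mu$, then $H_\lambda(\delta)=k$, and $\mu+2\nu\leq\rho+\gamma$ gives $2\nu\leq\gamma-w_0\delta$. So $L(\nu)=\Delta(\nu)$, and $\Ext^1_G(L(\nu),k)=0$. In both cases $\Ext^1_G(L,P(\delta))=0$. By contravariant duality, $\Ext^1_G(P(\delta),L)=0$ as well.

By the first vanishing, the inclusion $L(\mu)\rightarrow P(\delta)$ extends to a homomorphism $\phi:P(\gamma)\rightarrow P(\delta)$. It is injective on a $G_1$-injective hull of $L(\mu)$ in $P(\gamma)$. This hull has the same dimension as $P(\delta)$, so $\phi$ is surjective. By the second vanishing, $\phi$ splits. This is impossible, because $P(\gamma)$ is indecomposable and $\delta\neq\gamma$.
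\end{proof}

\section{The conjecture for symplectic groups}

In this section $G=Sp_{2n}$. We identify $X$ with $\Z^n$, with basis $\ep_1,\cdots,\ep_n$, so that $\omega_i=\ep_1+\cdots+\ep_i$. We have $w_0=-1$ and $\gamma^\circ=\rho-\gamma$. Note that all weights in a class have the same number of odd coordinates.

\subsection{Tensoring with the spin module}
Let $S=L(\omega_n)$, and let $X_s$ be the set of restricted weights in which $\omega_n$ does not occur. The module $S$ is the pull-back of the spin module under the special isogeny, so its weights are $(\pm1,\cdots,\pm1)$. By Steinberg's refined tensor product theorem \cite[Theorem 11.1]{St}, we have
\begin{equation}\label{steinberg}
L(\sigma+\omega_n)\simeq L(\sigma)\otimes S\qquad\text{for }\sigma\in X_s .
\end{equation}

\begin{lem}\label{spin}
The module $\St\otimes S$ is tilting.
\end{lem}

\begin{proof}
The module $S$ occurs once as a composition factor of $T(\omega_n)$. Every weight of any other composition factor has a zero coordinate. For a $G$-module $M$, the $G_1T$-module $\St\otimes M$ is filtered by baby Verma modules of highest weights $\rho+\eta$, where $\eta$ runs over the weights of $M$. By (T4), the composition factors of $\St\otimes S$ are therefore not linked to those of $\St\otimes L$, for any other composition factor $L$ of $T(\omega_n)$. Hence $\St\otimes S$ is a direct summand of the tilting module $\St\otimes T(\omega_n)$.
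\end{proof}

\begin{prop}\label{addspin}
If $\gamma\in X_s$ is a Donkin weight, then so is $\gamma+\omega_n$.
\end{prop}

\begin{proof}
The module $P(\gamma)\otimes S$ is a summand of $T(\gamma)\otimes\St\otimes S$. By Lemma \ref{spin}, it is tilting, and its highest weight is $\rho+\gamma+\omega_n$. So it suffices to show that its $G_1$-head is simple.

Write $\gamma^\circ=\sigma+\omega_n$ with $\sigma\in X_s$. Since $S$ is self-dual, for $\mu\in X_1$ we have
\[
\dim\Hom_{G_1}(P(\gamma)\otimes S,L(\mu))=[L(\mu)\otimes S:L(\sigma+\omega_n)]_{G_1}.
\]
If $\mu\in X_s$, then by (\ref{steinberg}) this number is $1$ for $\mu=\sigma$, and $0$ otherwise. If $\mu=\sigma'+\omega_n$ with $\sigma'\in X_s$, then $L(\mu)\otimes S\simeq L(\sigma')\otimes S\otimes S$. All weights of $S\otimes S$ lie in $2X$, so its composition factors are trivial on $G_1$. Hence every $G_1$-composition factor of $L(\mu)\otimes S$ is $L(\sigma')$, and the number is $0$.
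\end{proof}

\subsection{The group $Sp_6$}
Let $V$ be the natural module of $Sp_6$. Since $3$ is odd, the invariant line splits off from the tilting module $\Lambda^2V$, with complement $\Delta(\omega_2)$. So $\Delta(\omega_2)$ is tilting, and hence simple.

\begin{thm}\label{C3}
The conjecture holds for $Sp_6$ in characteristic $2$.
\end{thm}

\begin{proof}
By Proposition \ref{addspin}, we only need to consider the four weights in $X_s$. The weights $0$ and $\omega_1$ have no smaller dominant weight. The only dominant weight below $\omega_2$ is $0$, which is in another class. By Lemma \ref{where}, these three weights are Donkin weights.

Let $\gamma=\omega_1+\omega_2=(2,1,0)$. The dominant weights below $\gamma$ are $(1,1,1)$ and $(1,0,0)$, and the first is in another class. So the only possible excess weight is $\delta=\omega_1$. We have $\gamma-w_0\delta=(3,1,0)$. If $\nu$ is dominant and $2\nu\leq(3,1,0)$, then $\nu$ is $0$, $\omega_1$ or $\omega_2$, and $\Delta(\nu)$ is simple. By Lemma \ref{split}, $\gamma$ has no excess weight.
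\end{proof}

\subsection{An extension coming from $F_4$}\label{F4}
Let $G=Sp_8$. We set
\[
\omega=\omega_2=(1,1,0,0),\qquad \alpha=\alpha_2=\ep_2-\ep_3,\qquad \mu=2\omega-\alpha=(2,1,1,0).
\]
Then $\mu=\omega_1+\omega_3$ is restricted. For a positive root $\beta$, let $e_\beta$ and $f_\beta$ be Chevalley root vectors of weights $\beta$ and $-\beta$.

Let $F$ be the simple group of type $F_4$ over $k$. We realize its short roots as $\pm\ep_i\pm\ep_j$, and its long roots as $\pm2\ep_i$ and $\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4$. The simple roots are
\[
\ep_1-\ep_2-\ep_3-\ep_4,\quad 2\ep_4,\quad \ep_3-\ep_4,\quad \ep_2-\ep_3 .
\]
The highest root is $\eta=2\ep_1$, and the highest short root is $\omega$. The dominant weights of $F$ below $2\omega$ are $\mu>\eta>\omega>0$. Modules for $F$ will carry a subscript $F$. We recall the following facts in characteristic $2$.

\begin{enumerate}
\item
The root subgroups for the roots of $C_4$ generate a subgroup of $F$ of type $C_4$ \cite[\S 13]{MT}. This gives a homomorphism $G\rightarrow F$, compatible with our coordinates.
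\item
There is a special isogeny $\tau:F\rightarrow F$, with $\tau^*\omega=\eta$ and $\tau^*\eta=2\omega$. Its kernel $K$ has height one, and the Lie algebra of $K$ is generated by the $e_\beta$ and $f_\beta$ with $\beta$ short. See \cite[\S 11]{St} and \cite{Si}.
\item
We have $\dim L_F(\omega)=\dim L(\omega)=26$ and $\dim L_F(\mu)=\dim L(\mu)=246$ \cite{L}. So $L_F(\omega)$ and $L_F(\mu)$ restrict to $L(\omega)$ and $L(\mu)$. The Weyl module $\Delta_F(\eta)$ is the Lie algebra of $F$, and its composition factors are $L_F(\eta)$ and $L_F(\omega)$.
\end{enumerate}

\begin{prop}\label{ext}
There is an exact sequence of $G$-modules
\[
0\rightarrow L(\mu)\rightarrow Y\rightarrow L(\omega)^{(1)}\rightarrow 0,
\]
such that $f_\alpha v\neq0$ for a vector $v\in Y$ of weight $2\omega$.
\end{prop}

\begin{proof}
Let $v$ be a highest weight vector of $\Delta_F(2\omega)$. The weight space of weight $\mu$ is the line spanned by $f_\alpha v$. Let $Y$ be the quotient of $\Delta_F(2\omega)$ by the largest submodule which does not have the weight $\mu$. Then every nonzero submodule of $Y$ contains the nonzero vector $f_\alpha v$. Since $\mu$ is not a weight of $L_F(2\omega)$, the socle of $Y$ is $L_F(\mu)$. Let $R$ be the kernel of $Y\rightarrow L_F(2\omega)$. Its weights are at most $\mu$, and its socle is $L_F(\mu)$, so $R$ embeds in $\nabla_F(\mu)$. By (3), it suffices to prove that $R=L_F(\mu)$.

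Let $\bar Y=Y/L_F(\mu)$, and let $\bar v$ be the image of $v$. No Weyl conjugate of $\mu$ is a weight of $\bar Y$. We claim that $f_\beta\bar v=0$ for every positive short root $\beta$. The inner product $(\omega,\beta)$ is $0$, $1$ or $2$.

If $(\omega,\beta)=0$, then $2\omega-\beta$ is longer than $2\omega$, so it is not a weight of $\bar Y$. If $(\omega,\beta)=1$, then $2\omega-\beta$ is an integral vector of squared length $6$. It is conjugate to $\mu$, so it is not a weight of $\bar Y$ either. If $(\omega,\beta)=2$, then $\beta=\omega$ and $f_\omega=[f_{\ep_1+\ep_3},f_{\ep_2-\ep_3}]$. This kills $\bar v$ by the previous case, and the claim follows.

By (2), $\bar v$ is fixed by $K$. Since $K$ is normal and $\bar v$ generates $\bar Y$, the group scheme $K$ acts trivially on $\bar Y$. Hence $\bar Y$ is a quotient of $\tau^*\Delta_F(\eta)$, whose composition factors are $L_F(2\omega)$ and $L_F(\eta)$. So $R/L_F(\mu)$ is either zero or $L_F(\eta)$.

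Finally, $\mu-\eta=\ep_2+\ep_3$ is a root of the Levi subgroup of type $C_3$ in $F$. The weights $\mu$ and $\eta$ restrict to the weights $\omega_2$ and $0$ of $Sp_6$. The module $\nabla(\omega_2)$ of $Sp_6$ is simple, so $[\nabla_F(\mu):L_F(\eta)]=0$ by (T3). Hence $R=L_F(\mu)$.
\end{proof}

\subsection{The counterexample}
We keep the notations of Subsection \ref{F4}.

\begin{lem}\label{mu}
The weight $\mu^\circ=\omega_2+\omega_4$ is a Donkin weight for $Sp_8$.
\end{lem}

\begin{proof}
The only dominant weight below $\omega_2$ is $0$, which is in another class. So $\omega_2$ is a Donkin weight by Lemma \ref{where}. Now apply Proposition \ref{addspin}.
\end{proof}

Set $P'=P(\mu^\circ)\otimes T(\omega)^{(1)}$. By (T2), it is a tilting module of highest weight $2\rho-\mu+2\omega=2\rho+\alpha$. Let $x$ be a highest weight vector of $T(\omega)^{(1)}$, and set $P''=P(\mu^\circ)\otimes x$. By Lemma \ref{mu}, $P''$ is a $G_1T$-submodule of $P'$ isomorphic to $\hQ(\mu)\otimes2\omega$.

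\begin{lem}\label{psi}
There is a homomorphism of $G$-modules $\psi:P'\rightarrow T(2\rho)$ which is nonzero on the weight space $P''_{2\rho}$.
\end{lem}

\begin{proof}
A weight of $T(\omega)^{(1)}$ other than $2\omega$ has the form $2\omega-2\beta$ with $\beta>0$. Since $2\beta\not\leq\alpha$, we have
\[
P'_{2\rho}=P''_{2\rho}\simeq P(\mu^\circ)_{2\rho-\mu-\alpha}.
\]
Note that $\langle2\rho-\mu,\alpha^\vee\rangle=2$. By (T3) with $J=\{\alpha\}$, this space is the zero weight space of the tilting module $T(2)=k^2\otimes k^2$ of $SL_2$. So it has dimension $2$.

The weight $2\rho$ has multiplicity one in $\Delta(2\rho+\alpha)$. Hence $\Delta(2\rho)$ occurs in a Weyl filtration of $P'$. By (T1), there is a nonzero homomorphism $P'\rightarrow\nabla(2\rho)$, and it lifts to a homomorphism $\psi:P'\rightarrow T(2\rho)$. The image in $\nabla(2\rho)$ contains the socle $L(2\rho)$, so $\psi$ is nonzero on $P'_{2\rho}$.
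\end{proof}

\begin{prop}\label{C4}
For $G=Sp_8$, the tilting module $T(2\rho)$ is decomposable over $G_1$.
\end{prop}

\begin{proof}
Assume the contrary. Then $P=T(2\rho)$ is isomorphic to $\hQ(0)$ over $G_1T$, and its $G_1$-head is the trivial $G$-module $k$. Choose $t\in P$ of weight $0$ which maps to $1\in k$. It generates $P$ over $G_1$.

Set $D=L(\omega)^{(1)}$. It is self-dual, so $D\otimes D$ contains a line spanned by a nondegenerate invariant tensor. Let $Y$ be as in Proposition \ref{ext}, and let $Z$ be the preimage of this line in $Y\otimes D$. We have an exact sequence
\[
0\rightarrow L(\mu)\otimes D\rightarrow Z\rightarrow k\rightarrow 0.
\]
Since $P$ is projective over $G_1$ and $\Hom_{G_1}(P,L(\mu))=0$, we have $\Ext^1_G(P,L(\mu)\otimes D)=0$. So $P\rightarrow k$ lifts to a homomorphism of $G$-modules $\pi:P\rightarrow Z$. We first show that $\pi\psi\neq0$, where $\psi$ is given by Lemma \ref{psi}.

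Let $\ell:D\rightarrow k$ be the coordinate on the highest weight line. Set $\pi'=(1\otimes\ell)\circ\pi:P\rightarrow Y$. It is a homomorphism of $G_1$-modules which lowers weights by $2\omega$. The vector $y=\pi'(t)$ has weight $-2\omega$, and it is nonzero because the invariant tensor is nondegenerate. So $y$ is a lowest weight vector of $Y$. Applying $w_0=-1$ to the relation $f_\alpha v\neq0$, we obtain $e_\alpha y\neq0$.

Let $\mathfrak g=\mathfrak b^-\oplus\mathfrak n^+$ be the Lie algebra of $G$, and let $u(\cdot)$ denote restricted enveloping algebras. Consider the baby Verma module $N=u(\mathfrak g)\otimes_{u(\mathfrak b^-)}k$, with generator $1$ of weight $0$. It is free of rank one over $u(\mathfrak n^+)$. In particular, its weight spaces $N_0$, $N_\alpha=k\,e_\alpha1$ and $N_{2\rho}$ are lines.

Since $\mathfrak b^-$ kills $y$, there is a homomorphism of $G_1$-modules $j:N\rightarrow Y$ with $j(1)=y$. Since $P$ is projective, $P\rightarrow k$ lifts along $N\rightarrow k$ to a homomorphism of $G_1T$-modules $\kappa:P\rightarrow N$. Then $\kappa(t)=1$. So $\kappa$ is surjective and $\pi'=j\kappa$. Moreover, $\kappa$ is injective on the line $P_{2\rho}$. By Lemma \ref{psi}, we get $\kappa\psi(P'')\neq0$.

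The $G_1T$-module $P''$ has simple head $L(\mu)\otimes2\omega$, whose lowest weight is $2\omega-\mu=\alpha$. So $P''$ is generated by a vector $z$ of weight $\alpha$. Hence $\kappa\psi(z)$ is a nonzero multiple of $e_\alpha1$, and $\pi'\psi(z)$ is a nonzero multiple of $e_\alpha y$. This proves that $\pi\psi\neq0$.

By Lemma \ref{mu}, $\Hom_{G_1}(P',k)=0$. So $\pi\psi$ takes its values in $L(\mu)\otimes D$. By the same lemma, $\Hom_{G_1}(P(\mu^\circ),L(\mu))=k$. Therefore
\[
0\neq\Hom_G\bigl(P(\mu^\circ)\otimes T(\omega)^{(1)},\,L(\mu)\otimes L(\omega)^{(1)}\bigr)\simeq\Hom_G(T(\omega),L(\omega)).
\]
Thus there is a surjection $T(\omega)\rightarrow L(\omega)$, and by contravariant duality an injection $L(\omega)\rightarrow T(\omega)$. Their composite is nonzero on the highest weight line. So $L(\omega)$ is a summand of $T(\omega)$, and $T(\omega)=L(\omega)$. This is a contradiction, since $\dim T(\omega)\geq\dim\Delta(\omega)=27$ and $\dim L(\omega)=26$.
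\end{proof}

\begin{rem}\label{rem:test}
The first method of \cite[\S 3.1]{B3} would give a contradiction from Proposition \ref{ext} if $L(\omega)$ embedded in no Weyl module $\Delta(\nu)$ with $2\nu\leq2\rho-\mu$. For $Sp_8$, however, $L(\omega)$ is the radical of $\Delta(\omega_4)$, and $\omega_4$ satisfies this bound.
\end{rem}

\begin{thm}\label{main}
In characteristic $2$, the conjecture holds for $Sp_{2n}$ if and only if $n\leq3$. For $n\geq4$, the tilting module $T(2\rho)$ is decomposable over the first Frobenius kernel.
\end{thm}

\begin{proof}
For $n\leq3$, this follows from Theorems \ref{known} and \ref{C3}. Let $n\geq4$, and let $J$ be the set of the last four simple roots, so that the derived group of $L_J$ is $Sp_8$. If $T(2\rho)$ were indecomposable over $G_1$, then by (T3) the module $T(2\rho)_J$ would be indecomposable over $(L_J)_1T$. This contradicts Proposition \ref{C4}.
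\end{proof}

\section{The group $SL_5$ and the classification}

Let $G=SL_5$, and let $V$ be its natural module. We write weights as sequences of five integers, modulo $(1,1,1,1,1)$.

\begin{lem}\label{tensor}
The module $V$ is not a $G_1$-composition factor of $L(\omega_2+\omega_3)\otimes V$.
\end{lem}

\begin{proof}
We use the following dimensions from \cite{L}:
\[
\dim L(2,2,1,0,0)=74,\quad \dim L(3,2,1,0,0)=280,\quad \dim L(2,2,1,1,0)=40.
\]
The first module is $L(\omega_2+\omega_3)$, and its Weyl module has dimension $75$. So its nonzero weights have the same multiplicities as in the Weyl module. The second module equals its Weyl module. From the Kostka numbers, we obtain the following weight multiplicities.
\[
\begin{array}{c|cccc}
 &(3,2,1,0,0)&(3,1,1,1,0)&(2,2,2,0,0)&(2,2,1,1,0)\\ \hline
L(\omega_2+\omega_3)\otimes V&1&2&3&6\\
L(3,2,1,0,0)&1&2&2&4
\end{array}
\]
The module $L(2,2,2,0,0)=L(\omega_3)^{(1)}$ has dimension $10$, and $(2,2,1,1,0)$ is not one of its weights. Hence $L(\omega_2+\omega_3)\otimes V$ has the composition factors $L(3,2,1,0,0)$ and $L(\omega_3)^{(1)}$ once, and $L(2,2,1,1,0)$ twice. Since $280+10+2\cdot40=74\cdot5$, there are no others. Of these three modules, the second is trivial on $G_1$, and the other two are simple over $G_1$ and different from $V$.
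\end{proof}

\begin{thm}\label{A4}
The conjecture holds for $SL_5$ in characteristic $2$.
\end{thm}

\begin{proof}
Write $\gamma\in X_1$ as $(\gamma_1,\cdots,\gamma_5)$ with $\gamma_5=0$. Let $\delta$ be an excess weight of $\gamma$, written with the same sum of coordinates. By Theorem \ref{known}, all of Lemma \ref{where} applies. So $\delta_1<\gamma_1$ and $\delta_5>0$, and $\delta$ has the same number of even coordinates as $\gamma$.

If $\gamma_1\leq2$, then $\delta=(1,1,1,1,1)$ has no even coordinate, which is impossible. Hence these weights $\gamma$ are Donkin weights.

Let $\gamma_1=3$. The coordinates of $\delta$ are $1$ or $2$, so exactly $\sum\gamma_i-5$ of them are even. This excludes $\gamma=(3,2,1,0,0)$ and $\gamma=(3,3,2,1,0)$. The other two weights $(3,2,1,1,0)$ and $(3,2,2,1,0)$ are exchanged by the diagram automorphism, so we may assume $\gamma=(3,2,1,1,0)$. Then $\delta=(2,2,1,1,1)=\omega_2$, which is a Donkin weight, and
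\[
\gamma-w_0\delta=(2,1,0,-1,-2).
\]
Let $\nu$ be dominant with $2\nu\leq\gamma-w_0\delta$. Since $\Z\Phi$ has odd index in $X$, the weight $\nu$ lies in $\Z\Phi$. Writing it with sum zero, we have $\nu_1\leq1$ and $\nu_1+\nu_2\leq1$. So $\nu$ is $0$ or the highest root. In both cases $\Delta(\nu)$ is simple, because $V\otimes V^*\simeq k\oplus\mathfrak{sl}_5$. This contradicts Lemma \ref{split}.

Finally, let $\gamma=\rho=(4,3,2,1,0)$. The coordinates of $\delta$ lie in $\{1,2,3\}$, their sum is $10$, and three of them are even. So $\delta=(3,2,2,2,1)=\omega_1+\omega_4$, and $H_\mu(\rho)\neq0$ for $\mu=\delta^\circ=\omega_2+\omega_3$. The module $P(\rho)$ is a summand of $P(\rho-\omega_4)\otimes V^*$. We have shown that $\rho-\omega_4=(3,2,1,0,0)$ is a Donkin weight, so $P(\rho-\omega_4)\simeq\hQ(\omega_1)$. Therefore
\[
\dim H_\mu(\rho)\leq\dim\Hom_{G_1}\bigl(L(\mu)\otimes V,\hQ(\omega_1)\bigr)=[L(\mu)\otimes V:V]_{G_1}.
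\]
The right hand side is zero by Lemma \ref{tensor}, a contradiction.
\end{proof}

Combining Theorems \ref{known}, \ref{main} and \ref{A4}, we obtain the classification.

\begin{cor}
Let $G$ be a simple, simply-connected algebraic group in characteristic $2$, which is not of type $A_n$ with $n\geq5$. Then Donkin's tilting module conjecture holds for $G$ if and only if $G$ is of type $A_1$, $A_2$, $A_3$, $A_4$, $B_2$ or $C_3$.
\end{cor}

\end{document}
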